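# Exact $L_r$ and uniform contraction rates for rescaled Gaussian process priors

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the posterior contraction rate of rescaled smooth stationary Gaussian process priors in density estimation, in every $L_r$-norm, $1\le r\le\infty$, and for every Hölder smoothness $\alpha>0$. The processes covered include the squared-exponential one. For $r<\infty$ a suitable rescaling attains the minimax rate, without a logarithmic factor. For $r=\infty$ no rescaling does: the best rate is $\sqrt{\log n}\,n^{-\alpha/(1+2\alpha)}$, and a power of $\log\log n$ is lost even away from the boundary. The proofs rest on sharp bounds for a Wiener–Hopf factor of the prior.

## 1. Introduction

A standard prior on densities on $[0,1]$ is obtained by exponentiating and normalizing a smooth stationary Gaussian process $W$. Van der Vaart and Van Zanten [14, Theorem 3.1] proved that such a prior becomes suitable for densities of finite smoothness if $W$ is replaced by the rescaled process
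$$t\mapsto W_{t/c_n},\qquad t\in[0,1].$$
If the true log-density is in $C^\alpha[0,1]$, their choice of $c_n$ gives contraction in Hellinger distance at the rate $(n/\log^2n)^{-\alpha/(1+2\alpha)}$.

Their argument uses the concentration function of [15], and logarithmic factors persist in later results of this type for smooth processes. Random rescaling and several variables are treated in [16]. For a randomly rescaled heat kernel prior, [5] shows that a logarithmic factor is unavoidable. For rescaled Matérn processes, which have finite smoothness, there is no such factor [6].

Less is known about stronger norms. The general $L_r$-rates of Giné and Nickl [7] lose a power of $n$ if $r>2$. Optimal uniform rates are available for wavelet priors on log-densities [4, 9], and in regression for kernels with polynomially decaying eigenvalues [17]. For the squared-exponential kernel the closest result is that of Hou and Li [8]. They bound the uniform risk of kernel ridge regression in one variable by $(\log n)^{7/4}n^{-\alpha/(1+2\alpha)}$, and leave open whether the minimax rate $(\log n/n)^{\alpha/(1+2\alpha)}$ can be attained.

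In this paper we find the exact rates of the rescaled prior in density estimation. For the squared-exponential process put $J_n=\sqrt{\log n}/c_n$, and let $I\subset(0,1)$ be a compact interval. We prove matching upper and lower bounds of the following orders over Hölder balls.

| Loss | Rate for given $c_n$ | Rate for the best $c_n$ |
|---|---|---|
| Hellinger, and $L_r$ for $r<\infty$ | $J_n^{-\alpha}+\sqrt{J_n/n}$ | $n^{-\frac{\alpha}{1+2\alpha}}$ |
| uniform on $[0,1]$ | $\sqrt{\log n}\,\big(J_n^{-\alpha}+\sqrt{J_n/n}\big)$ | $\sqrt{\log n}\;n^{-\frac{\alpha}{1+2\alpha}}$ |
| uniform on $I$ | $J_n^{-\alpha}\log\log n+\sqrt{J_n\log n/n}$ | $(\log\log n)^{\frac1{1+2\alpha}}\big(\frac{\log n}n\big)^{\frac{\alpha}{1+2\alpha}}$ |

The middle column holds for $n^{-1+\eta}\le c_n\le n^{-\eta}$, with $\eta>0$ arbitrary. The uniform rates in the last column cannot be improved by any sequence $c_n>0$. Thus the logarithm in [14] can be removed, even in all $L_r$-norms with $r<\infty$, while in the uniform norm a loss is intrinsic to the prior.

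The three rates have a simple explanation. The posterior acts as a linear smoother that keeps the frequencies below $J_n$. Its equivalent kernel resembles a sinc function, as observed by Sollich and Williams [11]. Such a smoother is bounded on $L_r$ for $1<r<\infty$, but we show that its Lebesgue constant is of order $\log\log n$ in the interior and $\sqrt{\log n}$ at the boundary.

To handle the two endpoints we use Baxter's method for finite-section Wiener–Hopf equations [2]. To handle the nonlinear likelihood we use the Poisson transformation [1] and a surrogate posterior that agrees locally with the true one, a device used by Nickl and Wang [10]. Borell's lemma [3] then transfers the conclusions to the true posterior. No preliminary consistency result is needed, which is why all $\alpha>0$ are covered.

Our condition (2.1) on the spectral density covers both examples in [14], but it is stronger than the condition used there. We do not determine the rates for that whole class. Some regularity is to be expected, since for Sobolev kernels a bounded perturbation of the spectrum can already destroy the uniform bias bound [8]. We treat only density estimation in one variable.

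Section 2 studies the linear smoother attached to the prior. Section 3 contains the results on posterior contraction.

Constants in $\lesssim$ and $\asymp$ may depend on $W$ and on the fixed quantities $\alpha,B,\eta,r,I$, and $n$ is always large. We write $\hat f(\lambda)=\int e^{-it\lambda}f(t)\,dt$, and call the support of $\hat f$ the spectrum of $f$. The Hilbert transform $Hf(\lambda)=\pi^{-1}\,\mathrm{p.v.}\!\int f(y)(\lambda-y)^{-1}dy$ is bounded on $L_r(\mathbb R)$ for $1<r<\infty$. We fix a smooth even function $\chi:\mathbb R\to[0,1]$ that equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. The Cauchy–Schwarz and Plancherel theorems give Beurling's inequality and a tail bound:
$$\|f\|_1\lesssim\|\hat f\|_2^{1/2}\|\hat f'\|_2^{1/2},\qquad \int_{|t|>x}|f|\lesssim x^{-1/2}\|\hat f'\|_2. \tag{1.1}$$

## 2. Prior processes

Let $W$ be a centered Gaussian process with $\mathbb EW_sW_t=\mu_0\int e^{-i(s-t)\lambda}e^{-\psi(\lambda)}d\lambda$, where $\mu_0>0$ and
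$$\psi:\mathbb R\to[0,\infty)\text{ is even and convex},\quad\psi(0)=0,\quad\psi(\infty)=\infty,\quad\psi(2\lambda)\lesssim\psi(\lambda)\text{ for large }\lambda. \tag{2.1}$$
The squared-exponential process has $\psi(\lambda)\propto\lambda^2$, and the covariance function $(1+|s-t|^2)^{-1}$ has $\psi(\lambda)=|\lambda|$.

In this section $n^{-1+\eta}\le c\le n^{-\eta}$. Put
$$N=2\pi\mu_0nc,\quad \ell=\log N,\quad\Lambda=\psi^{-1}(\ell),\quad J=\Lambda/c,\quad m=n/J,\quad\beta=J^{-\alpha},\quad\varepsilon=\beta+m^{-1/2}.$$
Then $\ell\asymp\log n$, $1\le\Lambda\lesssim\ell$ and $m\lesssim N$. Each of $N,J,m$ lies between two positive powers of $n$, so powers of $\ell$ are negligible in comparison with them.

We stretch $[0,1]$ to $[0,J]$. The rescaled process $x\mapsto W_{x/(Jc)}$ has covariance function $\kappa(x-y)/m$, where $\hat\kappa(\lambda)=Ne^{-\psi(\Lambda\lambda)}$. Let $\mathbb H$ be its reproducing kernel Hilbert space (RKHS) on $[0,J]$. All bounds below are uniform in a parameter $q\in[e^{-B},e^B]$, which will be a local value of the true density.

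### 2.1. The Wiener–Hopf factor

Set $a=1+q\hat\kappa$ and $u=\frac12\log a$. By convexity $\psi(\Lambda\lambda)\le\ell|\lambda|$ for $|\lambda|\le1$, with the reverse inequality for $|\lambda|\ge1$. Hence
$$1/a\lesssim e^{-\ell(1-|\lambda|)}\quad(|\lambda|\le1),\qquad a-1\lesssim e^{-\ell(|\lambda|-1)}\quad(|\lambda|\ge1). \tag{2.2}$$
Also $\Lambda|\psi'(\Lambda\lambda)|\le\psi(\Lambda(1+|\lambda|))\lesssim\ell(1+|\lambda|)^C$ almost everywhere. It follows that
$$\int u\asymp\ell,\qquad\|u'\|_2+\|u'\|_4\lesssim\ell,\qquad|u(\lambda)|+|u'(\lambda)|\lesssim e^{-\ell|\lambda|/4}\quad(|\lambda|\ge2). \tag{2.3}$$

By (1.1), $u=\hat v$ for an integrable, real, even function $v$. Let $F$ and $G$ be the convolution exponentials of $2v1_{(0,\infty)}$ and $-2v1_{(0,\infty)}$. We write convolutions with these measures as products and denote reflection by a star. Then $F$ and $G$ are carried by $[0,\infty)$, and
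$$FG=\delta_0,\qquad FF^*=\delta_0+q\kappa,\qquad g:=\hat G=e^{-u+iHu}.$$
Write
$$G=\delta_0-k,\qquad GG^*=\delta_0-s,\qquad U=FG^*.$$
The functions $k$, $s$ and $U-\delta_0$ are integrable, with $\hat k=1-g$, $\hat s=1-1/a$ and $\hat U=e^{-2iHu}$.

**Lemma 2.1.** *We have $|g|=a^{-1/2}\le1$, and the following bounds hold.*

*(a) $|1-g(\lambda)|\lesssim\ell/|\lambda|$.*

*(b) $\|g'\|_{L_r(|\lambda|\ge T)}\lesssim\ell(1+T)^{1/r-2}$ for $r\in\{2,4\}$ and $T\ge0$.*

*(c) $\big|\int_T^{T'}g(\lambda)e^{it\lambda}d\lambda\big|\lesssim T^{3/2}\ell^{-1/2}$ for $8\le T\le T'\le4T$ and $t\in\mathbb R$.*

*(d) $\|k\|_1\lesssim\sqrt\ell$, $\|s\|_1\lesssim\log\ell$, and $\int_{|t|>x}(|k|+|s|+|U|)\lesssim\ell x^{-1/2}$ for $x>0$.*

*(e) $\int_x^\infty k^2\lesssim1+\min(\ell,\sqrt{\ell/x})$ for $x\ge0$.*

*Proof.* Since $g'=(-u'+iHu')g$, part (b) for $T\le8$ follows from (2.3). Part (a) is trivial for $|\lambda|\le8$.

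For $T\ge8$ put $u_T=u\,\chi(4\cdot/T)$ and $\theta=Hu_T$. On $\{|\lambda|\ge T\}$ we have $g=e^{i\theta+\omega}$, where $\omega=-(u-u_T)+iH(u-u_T)$. By (2.3), the norms $\|\omega\|_2$, $\|\omega'\|_2$, $\|\omega'\|_4$, and hence $\|\omega\|_\infty$, are $O(e^{-\ell T/16})$. The function $u_T$ is nonnegative, is supported in $[-T/2,T/2]$, and has integral of order $\ell$. Differentiation under the integral sign gives
$$|\theta^{(i)}(\lambda)|\asymp\ell|\lambda|^{-1-i},\qquad|\lambda|\ge T,\quad i=0,1,2.$$
This proves (a) and (b). Part (c) follows from van der Corput's lemma [12, Chapter VIII], which states that $|\int e^{i\vartheta}|\lesssim(\inf|\vartheta''|)^{-1/2}$ on any interval, for real $\vartheta\in C^2$.

For (d), split $\hat k$ by a smooth dyadic partition of unity. The piece on $|\lambda|\lesssim1$ contributes $O(\sqrt\ell)$ to $\|k\|_1$, by (1.1) and (b). The piece on $|\lambda|\asymp T$ has $L_2$-norm $O(T^{1/2})$. By (a) and (b) its derivative has $L_2$-norm $O(\ell T^{-3/2})$. It therefore contributes $O(\sqrt{\ell/T})$, and these contributions sum to $O(\sqrt\ell)$.

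The tail bounds follow from (1.1), since the derivatives of $\hat k,\hat s,\hat U$ have $L_2$-norm $O(\ell)$. Both $\|\hat s\|_1$ and the variation of $\hat s$ are bounded, so $|s(t)|\lesssim\min(1,1/|t|)$. Together with the tail bound at $x=\ell^2$ this gives $\|s\|_1\lesssim\log\ell$.

For (e), note that $\|k\|_2^2\lesssim\ell$ by (a), and $\int t^2k^2\lesssim\ell^2$ by (b). This settles the cases $x\le1/\ell$ and $x\ge\ell$. Otherwise take $T=\sqrt{\ell/x}\in[1,\ell]$ and write $k=k_1+k_2$ with $\hat k_1=\hat k\chi(\cdot/T)$. Then $\|k_1\|_2^2\lesssim T$ and $\int t^2k_2^2\lesssim\ell^2T^{-3}$. Thus $\int_x^\infty k^2\lesssim T+\ell^2T^{-3}x^{-2}=2T$. □

Let $P_-$ and $P_+$ denote multiplication by the indicators of $(-\infty,0)$ and $(J,\infty)$. Part (d) bounds the operator $GP_-G^*$ on $L_\infty$ by a multiple of $\ell$. The next lemma improves this to $\sqrt\ell$ on each dyadic band, which is the sharp order.

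**Lemma 2.2.** *If $f$ is bounded and continuous, with spectrum in $\{T\le|\lambda|\le4T\}$ for some $T\ge1/8$, then $\sup_{x\ge0}|GP_-G^*f(x)|\lesssim\sqrt\ell\,\|f\|_\infty$.*

*Proof.* With $k_x=k1_{(x,\infty)}$ we have $GP_-G^*f(x)=-(k_x*G^*f)(x)$, and
$$\hat k_x(\lambda)=\tfrac12\hat k(\lambda)+\frac{e^{-ix\lambda}}{2\pi i}\,\mathrm{p.v.}\!\int\frac{e^{ixy}\hat k(y)}{\lambda-y}\,dy. \tag{2.4}$$
The same formula expresses $\hat k_x'$ in terms of $\hat k'=-g'$. We claim that, uniformly in $x$,
$$\|\hat k_x\|_{L_4[-T,T]}\lesssim T^{1/4}\quad(T\ge4),\qquad\|\hat k_x'\|_{L_2(|\lambda|\ge T)}\lesssim\ell(1+T)^{-1/2}\quad(T\ge0). \tag{2.5}$$

For the first bound, the part of $\hat k$ on $[-2T,2T]$ contributes $O(T^{1/4})$, by the boundedness of $H$ on $L_4$. For $|\lambda|\le T$ the rest of the integral in (2.4) equals
$$-\int_{|y|>2T}e^{ixy}\hat k(y)\,\frac{dy}y+O(1).$$
The range $|y|>\max(\ell,2T)$ contributes $O(1)$ by Lemma 2.1(a). On the remaining range write $\hat k=1-g$. The term $1$ gives a bounded Dirichlet integral. By Lemma 2.1(c), partial integration and the symmetry $g(-y)=\bar g(y)$, the term $g$ contributes $O(\sqrt{T_1/\ell})$ on each dyadic range $|y|\asymp T_1\le\ell$. These contributions sum to $O(1)$.

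The second bound follows from $\|\hat k_x'\|_2\le\|g'\|_2$ if $T\le1$. Otherwise split $g'$ at $|y|=T/2$. Lemma 2.1(b) gives $\|g'\|_1\lesssim\ell$, so the inner part contributes $O(\ell/|\lambda|)$ pointwise. The outer part contributes $O(\ell T^{-3/2})$ in $L_2$. This proves (2.5).

Now let $\chi_T$ be a smooth cutoff that equals 1 on the spectrum of $f$, is supported in $\{T/2\le|\lambda|\le8T\}$, and satisfies $|\chi_T'|\lesssim1/T$. The multiplier $\hat k_x\bar g\chi_T$ has $L_2$-norm $O(T^{1/2})$. By (2.5), Hölder's inequality and Lemma 2.1(b), its derivative has $L_2$-norm at most a multiple of
$$\ell T^{-1/2}+T^{1/4}\,\ell T^{-7/4}+T^{-1/2}\lesssim\ell T^{-1/2}.$$
The lemma follows from (1.1). □

### 2.2. The equivalent kernel on an interval

Let $Kf(x)=\int_0^J\kappa(x-y)f(y)\,dy$ and $R=(\mathrm{Id}+qK)^{-1}$, acting on functions on $[0,J]$. The operator $\mathrm{Id}-R$ has the continuous symmetric kernel $h_x(y)=qR(\kappa(\cdot-x))(y)$. Thus
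$$Rf(x)=f(x)-\int_0^Jh_xf,\qquad h_x=q\kappa*(\delta_x-h_x1_{[0,J]}).$$
The second identity shows that $h_x\in\mathbb H$, and that $h_x$ is the reproducing kernel of $\mathbb H$ for the norm
$$\|f\|_*^2=\|f\|_{\mathbb H}^2/(mq)+\|f\|_2^2.$$
We write $D(x)=\min(x,J-x)$ for the distance to the boundary.

**Lemma 2.3.** *For a bounded Borel function $f$ on $\mathbb R$ we have, on $[0,J]$,*
$$Rf=GG^*f+G\xi_-+G^*\xi_+,$$
*where the bounded functions $\xi_\pm$ satisfy*
$$\xi_-=-P_-(G^*f+U\xi_+),\qquad\xi_+=-P_+(Gf+U^*\xi_-).$$
*For $r=\infty$, and for $r=2$ if $f\in L_2$, we have $\|P_-U\xi_+\|_r\lesssim\ell J^{-1/2}\|\xi_+\|_r$, similarly for $P_+U^*\xi_-$, and*
$$\|\xi_-\|_r+\|\xi_+\|_r\le2\|P_-G^*f\|_r+2\|P_+Gf\|_r. \tag{2.6}$$

*Proof.* Extend $y=Rf$ by zero. Then $FF^*y=f+e_-+e_+$, where $e_\pm=P_\pm e_\pm$ are bounded, and are square integrable if $f$ is. Put $\xi_-=G^*e_-$ and $\xi_+=Ge_+$. Since $G$ is carried by $[0,\infty)$, we have $\xi_\pm=P_\pm\xi_\pm$. Applying $GG^*$ gives the formula for $y$.

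The function $Fy=G^*f+\xi_-+U\xi_+$ vanishes on $(-\infty,0)$, and $F^*y=Gf+U^*\xi_-+\xi_+$ vanishes on $(J,\infty)$. This gives the two equations. The operator $P_-UP_+$ involves only the restriction of $U$ to $\{|t|>J\}$, so the bounds follow from Lemma 2.1(d). □

We shall repeatedly use the following consequence of Lemma 2.1(d), and its mirror image for $G^*\xi_+$:
$$|G\xi_-(x)|\le\|\xi_-\|_\infty\int_x^\infty|k|\lesssim\|\xi_-\|_\infty\min(\sqrt\ell,\ell x^{-1/2}),\qquad x\ge0. \tag{2.7}$$

**Lemma 2.4.** *For $x,y\in[0,J]$ and $0<t\le J$,*
$$\|h_x\|_1\lesssim\ell,\qquad\int_{|z-x|>t}|h_x(z)|\,dz\lesssim\ell^2t^{-1/2}, \tag{2.8}$$
$$\|h_x\|_*^2\lesssim1+\min\big(\ell,\sqrt{\ell/D(x)}\big),\qquad\|h_x-h_y\|_*^2\lesssim\ell^2|x-y|. \tag{2.9}$$

*Proof.* Let $|f|\le1$ be supported in $[0,J]$. Then $\|\xi_\pm\|_\infty\lesssim\sqrt\ell$ by (2.6), and
$$\int h_xf=s*f(x)-G\xi_-(x)-G^*\xi_+(x). \tag{2.10}$$
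This gives the first bound in (2.8).

Suppose in addition that $f$ vanishes on $[x-t,x+t]$. Then $|s*f(x)|\lesssim\ell t^{-1/2}$. If $x\ge t/2$, then (2.7) gives $|G\xi_-(x)|\lesssim\ell^{3/2}t^{-1/2}$. If $x<t/2$, then $f$ vanishes on $(-\infty,t]$, so $\|P_-G^*f\|_\infty\lesssim\ell t^{-1/2}$. The equation for $\xi_-$ then gives $\|\xi_-\|_\infty\lesssim\ell^{3/2}t^{-1/2}$, whence $|G\xi_-(x)|\lesssim\ell^2t^{-1/2}$. The last term in (2.10) is symmetric. This proves (2.8).

Next, integrate (2.10) against a bounded $f$ supported in $[0,J]$, and use (2.6) with $r=2$:
$$\langle f,(\mathrm{Id}-R)f\rangle\le\langle f,s*f\rangle+C\|P_-(k^**f)\|_2^2+C\|P_+(k*f)\|_2^2.$$
Letting $f$ approximate $\delta_x$ gives $\|h_x\|_*^2=h_x(x)\lesssim s(0)+\int_{D(x)}^\infty k^2$, and Lemma 2.1(e) applies. Letting $f$ approximate $\delta_x-\delta_y$ gives
$$\|h_x-h_y\|_*^2\lesssim\int(\hat s+|\hat k|^2)(\lambda)\min(1,\lambda^2|x-y|^2)\,d\lambda\lesssim\ell^2|x-y|,$$
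since $\hat s+|\hat k|^2\lesssim\ell^2/\lambda^2$. □

The last lemma of this section bounds the bias of the smoother.

**Lemma 2.5.** *Let $f(x)=f_0(x/J)$ with $\|f_0\|_{C^\alpha(\mathbb R)}\lesssim1$. Then, for $x\in[0,J]$:*

*(a) $|Rf(x)-GG^*f(x)|\lesssim\varepsilon\min(\sqrt\ell,\ell^{3/2}D(x)^{-1/2})$.*

*(b) $\|GG^*f\|_\infty\lesssim\beta\log\ell+m^{-1/2}$. For $1<r<\infty$ and every interval $Q$ of length $|Q|\ge\ell^2$, also $\|GG^*f\|_{L_r(Q)}\lesssim\varepsilon|Q|^{1/r}$.*

*(c) $\int_0^Jf\,Rf\lesssim J\varepsilon^2$.*

*(d) $|R1(x)|\lesssim N^{-1}+N^{-1/2}\min(\sqrt\ell,\ell D(x)^{-1/2})$.*

*Proof.* Let $\hat\phi_T=\chi(\cdot/T)$. Taylor's theorem gives $\|f-\phi_T*f\|_\infty\lesssim\beta T^{-\alpha}$. Write $f=f_1+f_2+f_3$, with $f_1=\phi_{\ell^{-2}}*f$ and $f_1+f_2=\phi_{1/8}*f$. Then
$$\|f_1\|_\infty\lesssim1,\qquad\|f_2\|_\infty\lesssim\ell^{2\alpha}\beta,\qquad\|f_3\|_\infty\lesssim\beta.$$
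Moreover, $f_3$ is the uniformly convergent sum of the functions $(\phi_{2T}-\phi_T)*f$ over dyadic $T\ge1/8$. These have spectrum in $\{T\le|\lambda|\le4T\}$ and uniform norm $O(\beta T^{-\alpha})$.

Apply (1.1) to the multipliers $g\chi(\ell^2\cdot/2)$ and $g\chi(4\cdot)$, using (2.2), (2.3) and $|g'|\le|g|(|u'|+|Hu'|)$. This shows that $G$ and $G^*$ have $L_\infty$-operator norm $O(N^{-1/2})$ on functions with spectrum in $[-2\ell^{-2},2\ell^{-2}]$, and $O(N^{-1/4}\sqrt\ell)$ on functions with spectrum in $[-1/4,1/4]$. Hence
$$\|G(f_1+f_2)\|_\infty+\|G^*(f_1+f_2)\|_\infty+\|GG^*(f_1+f_2)\|_\infty\lesssim\varepsilon. \tag{2.11}$$

(a) By (2.11), (2.6) and $\|k\|_1\lesssim\sqrt\ell$ we have $\|\xi_\pm\|_\infty\lesssim\sqrt\ell\,\varepsilon$. The bound involving $D(x)$ follows from (2.7). For the other bound write
$$-G\xi_-=GP_-G^*(f_1+f_2)+GP_-G^*f_3+GP_-U\xi_+.$$
On $[0,J]$ the first term is $O(\sqrt\ell\,\varepsilon)$ by (2.11). The second is $O(\sqrt\ell\,\beta)$ by Lemma 2.2, applied to each dyadic piece. The third is $O(\ell^2J^{-1/2}\varepsilon)$. The term $G^*\xi_+$ is treated by reflection.

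(b) By (2.11), $GG^*f=-s*f_3+O(\varepsilon)$, and the uniform bound follows from Lemma 2.1(d). The function $\hat s$ is even, bounded by 1, and nonincreasing on $[0,\infty)$. It is therefore a mixture of indicators of intervals, so convolution with $s$ is uniformly bounded on $L_r(\mathbb R)$. Apply this to the restriction of $f_3$ to the interval concentric with $Q$ and three times as long. The rest of $f_3$ contributes $O(\beta\ell|Q|^{-1/2})$ on $Q$, by Lemma 2.1(d).

(c) The left side depends only on $f$ on $[0,J]$, so we may assume that $f_0$ is supported in $[-1,2]$. The bounds on $f_1,f_2,f_3$ then hold in $L_2$ with an extra factor $\sqrt J$. Now
$$\int_0^Jf\,Rf=\sup_{y\in L_2[0,J]}\big(2\langle f,y\rangle-\|Fy\|_2^2\big)\le\|G^*f\|_2^2.$$
On the spectra of $f_1,f_2,f_3$ the function $|g|$ is $O(N^{-1/2})$, $O(N^{-1/4})$ and $O(1)$, respectively. The claim follows.

(d) Use Lemma 2.3 and (2.7), with $G1=G^*1=g(0)\asymp N^{-1/2}$. □

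## 3. Posterior contraction rates

### 3.1. Density estimation

Let $X_1,\dots,X_n$ be a random sample from a density $p_0$ in the class
$$\mathcal P=\{p:\ p\text{ is a density on }[0,1],\ \|\log p\|_{C^\alpha[0,1]}\le B\},$$
where $\alpha,B>0$ are arbitrary. Put $p_w=e^w/\int_0^1e^w$. The prior $\Pi_n$ is the law of $p_w$ when $w$ is the path $(W_{t/c_n}:t\in[0,1])$.

We call $\varepsilon_n$ the *exact rate* for a distance $\|\cdot\|$ if, for every $M_n\to\infty$,
$$\sup_{p_0\in\mathcal P}\mathbb E_0\Pi_n\big(p:\|p-p_0\|>M_n\varepsilon_n\mid X_1,\dots,X_n\big)\to0, \tag{3.1}$$
$$\inf_{p_0\in\mathcal P}\mathbb E_0\Pi_n\big(p:\|p-p_0\|\le\varepsilon_n/M_n\mid X_1,\dots,X_n\big)\to0. \tag{3.2}$$

**Theorem 3.1.** *Let $W$ satisfy (2.1), let $n^{-1+\eta}\le c_n\le n^{-\eta}$ for some $\eta>0$, and put $J_n=\psi^{-1}(\log n)/c_n$. The exact rate is*

*(i) $J_n^{-\alpha}+\sqrt{J_n/n}$ for the Hellinger distance and for every $L_r$-norm, $1\le r<\infty$;*

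*(ii) $\sqrt{\log n}\,J_n^{-\alpha}+\sqrt{J_n\log n/n}$ for the uniform norm on $[0,1]$;*

*(iii) $J_n^{-\alpha}\log\log n+\sqrt{J_n\log n/n}$ for the uniform norm on any nondegenerate compact interval $I\subset(0,1)$.*

*In (i) and (iii), statement (3.1) holds with $M_n$ equal to a sufficiently large constant. In all three cases, if $\varepsilon_n$ is replaced by the second term of the rate, then (3.2) holds with the supremum over $\mathcal P$ in place of the infimum.*

The second theorem describes the best that rescaling can achieve.

**Theorem 3.2.** *Let $W$ satisfy (2.1). For $c_n\asymp\psi^{-1}(\log n)\,n^{-1/(1+2\alpha)}$ the exact rate in the Hellinger distance and in all $L_r$-norms, $r<\infty$, is the minimax rate $n^{-\alpha/(1+2\alpha)}$. The rates*
$$\sqrt{\log n}\;n^{-\frac\alpha{1+2\alpha}}\qquad\text{and}\qquad(\log\log n)^{\frac1{1+2\alpha}}\Big(\frac{\log n}n\Big)^{\frac\alpha{1+2\alpha}} \tag{3.3}$$
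*are attained in the uniform norms on $[0,1]$ and on $I$, for $J_n^{1+2\alpha}\asymp n$ and $J_n^{1+2\alpha}\asymp n(\log\log n)^2/\log n$, respectively. For every sequence $c_n>0$, the lower bound (3.2) holds in these two norms with the respective rates (3.3).*

Because $\psi^{-1}$ is concave, $J_n\asymp J$, so we may use the notation of Section 2. It suffices to consider an arbitrary sequence of densities $p_0\in\mathcal P$.

### 3.2. An expansion of the posterior

In this subsection all functions are stretched to $[0,J]$, keeping their names and values. We extend $w_0=\log p_0$ to $\mathbb R$ as in Lemma 2.5. Write $|f|_r=(J^{-1}\int_0^J|f|^r)^{1/r}$ for the original $L_r$-norm, and put
$$\mathbb Gf=\frac1m\sum_{i=1}^n\big(f(JX_i)-\mathbb E_0f(JX_i)\big).$$

Let $\Pi$ be the prior law of $w$. Introduce a variable $b\in\mathbb R$, and set $\Delta=w+b-w_0$ and $\rho(y)=e^y-1-y$. Since $\int e^{nb-nSe^b}db\propto S^{-n}$, the posterior of $w$ is the marginal of the probability measure
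$$\pi(dw,db)\propto\exp\Big(-m\int_0^J\rho(\Delta)p_0+m\,\mathbb G\Delta\Big)\,\Pi(dw)\,db.$$

Define $\tilde\rho$ by $\tilde\rho(0)=\tilde\rho'(0)=0$ and $\tilde\rho''(y)=e^{\bar y}$, where $\bar y$ is the point of $[-\ell^{-2},\ell^{-2}]$ nearest to $y$. Then
$$\tilde\rho=\rho\ \text{ on }[-\ell^{-2},\ell^{-2}],\qquad0<\tilde\rho''\le2,\qquad|\tilde\rho'(y)-y|\le2\ell^{-2}|y|. \tag{3.4}$$
Let $\tilde\pi$ be defined as $\pi$, with $\tilde\rho$ in place of $\rho$. It can be normalized: by Jensen's inequality $\int\exp(-m\int\tilde\rho(\Delta)p_0)\,db$ is bounded in $w$, and $\mathbb G\Delta$ is an affine function of $w$ alone. Below, $\mathbb E$, $O_P$ and $o_P$ refer to the joint law under which the data come from $p_0$ and $(w,b)$ is drawn from $\tilde\pi$.

**Lemma 3.3.** *Let $\nu$ be a finite signed measure on $[0,J]$, let $\gamma\in\mathbb R$, and put $h=\kappa*\nu$. Define*
$$Y=\int w\,d\nu+\int_0^J(h+\gamma)\tilde\rho'(\Delta)p_0,\qquad\sigma^2=\int h\,d\nu+\int_0^J(h+\gamma)^2.$$
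*Then $\mathbb EY^2\lesssim\sigma^2/m$, and $(\mathbb E|Y|^j)^{1/j}\lesssim\sigma\sqrt{j/m}+j\|h+\gamma\|_\infty/m$ uniformly in $j\ge2$.*

*Proof.* Let $\Phi(w,b)=m\int\tilde\rho(\Delta)p_0-m\mathbb G\Delta$. The Cameron–Martin formula and the translation invariance of Lebesgue measure give, for real $t$,
$$\int\exp\Big(\Phi(w,b)-\Phi(w-th,b-t\gamma)+tm\int w\,d\nu-\tfrac12t^2m\int h\,d\nu\Big)d\tilde\pi=1.$$
Since $\tilde\rho''\le2$, the exponent is at least $tm(Y-\mathbb G(h+\gamma))-Ct^2m\sigma^2$. Given the data, $Y-\mathbb G(h+\gamma)$ is therefore sub-Gaussian with variance parameter $O(\sigma^2/m)$. The variable $\mathbb G(h+\gamma)$ has variance $O(\sigma^2/m)$, and Bernstein's inequality bounds its higher moments. □

Partition $[0,J]$ into blocks $Q$ of equal length of order $\sqrt J$. For each block choose $q\in[e^{-B},e^B]$ such that $|p_0-q|\lesssim J^{-(\alpha\wedge1)/2}$ at all points of $[0,J]$ within distance $\sqrt J$ of $Q$. If $\|w_0\|_\infty\lesssim\beta$, we take $q=1$ on all blocks. Quantities such as $h_x$, $Rf(x)$ and $GG^*f(x)$ are now computed with the $q$ of the block that contains $x$. Define
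$$Z_x=Rw(x)+q^{-1}\int_0^Jh_x\,\tilde\rho'(\Delta)p_0 .$$

**Lemma 3.4.** *We have $\|Z\|_\infty=O_P(\sqrt{\ell/m})$. For each $r<\infty$ there is a constant $C$ such that, with probability tending to one,*
$$\sup_{D(x)\ge\ell}|Z_x|\le C\sqrt{\ell/m},\qquad|Z|_r\le Cm^{-1/2}.$$

*Proof.* The variable $qZ_x$ is the $Y$ of Lemma 3.3 for $\nu=q(\delta_x-h_x)$ and $\gamma=0$. By (2.9), $\|h\|_\infty\lesssim\sqrt\ell\,\|h\|_*$ for $h\in\mathbb H$. Hence, for points $x_i$ in a single block and real numbers $a_i$,
$$\Big(\mathbb E\Big|\sum a_iZ_{x_i}\Big|^j\Big)^{1/j}\lesssim\sqrt{j/m}\,\Big\|\sum a_ih_{x_i}\Big\|_*,\qquad2\le j\le\ell. \tag{3.5}$$
Consider a subinterval of a block, of length at most $\sigma^2/\ell^2$, on which $\|h_x\|_*\lesssim\sigma$. Dyadic chaining with (3.5) and (2.9) gives, for the supremum over this interval,
$$\big(\mathbb E\sup|Z_x|^j\big)^{1/j}\lesssim\sigma\sqrt{j/m}\,\sum_{i\ge0}2^{i/j-i/2}\lesssim\sigma\sqrt{j/m},\qquad4\le j\le\ell.$$

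The set $\{D\ge\ell\}$ is covered by $O(J\ell^2)$ such intervals with $\sigma=1$. Since $\log J\lesssim\ell$, Markov's inequality with $j=\ell$ gives the bound on this set.

On $[0,1/\ell]$ take $\sigma^2=\ell$. On $[2^i/\ell,2^{i+1}/\ell]$, for $1\le2^i\le\ell^2$, take $\sigma^2=\ell2^{-i/2}$, which requires $O(2^{3i/2})$ intervals. With $j=8$ we obtain
$$\mathbb E\sup_{x\le\ell}|Z_x|^8\lesssim(\ell/m)^4\sum_{i\ge0}2^{3i/2-2i}\lesssim(\ell/m)^4.$$
The right endpoint is symmetric. This proves the bound on $\|Z\|_\infty$, and shows that $\{D<\ell\}$ contributes $o_P(m^{-1/2})$ to $|Z|_r$.

For the remainder of $|Z|_r$ we may assume $r\ge2$. Fix an integer $d$ and a block $Q$, and let $Q'=Q\cap\{D\ge\ell\}$. Draw $x_1,\dots,x_d$ independently and uniformly from $Q'$. The Gram matrix $\Gamma=(h_{x_i}(x_{i'}))$ has bounded entries. Its off-diagonal entries have second moment $O(1/|Q'|)$, because $\|h_x\|_2\le\|h_x\|_*\lesssim1$. So $\|\Gamma\|\lesssim d$ always, and $\|\Gamma\|\lesssim1$ with probability tending to one.

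Let $z=(Z_{x_1},\dots,Z_{x_d})$. Apply (3.5) with $j=dr$ on a $1/2$-net of the unit sphere that has at most $5^d$ points. Given the $x_i$, this yields
$$\mathbb E\prod_i|Z_{x_i}|^r\le\mathbb E\,(|z|^2/d)^{dr/2}\le\big(C_1\|\Gamma\|/m\big)^{dr/2},$$
with $C_1$ independent of $d$. Averaging over the $x_i$ shows that, for large $n$, the $d$th moment of $|Q'|^{-1}\int_{Q'}|Z|^r$ is at most $(C_2m^{-r/2})^d$, with $C_2$ independent of $d$. By Minkowski's inequality the same is true of $J^{-1}\int_{D\ge\ell}|Z|^r$. This variable therefore exceeds $2C_2m^{-r/2}$ with probability at most $2^{-d}$ for large $n$, and $d$ is arbitrary. □

**Lemma 3.5.** *We have $\|\Delta\|_\infty=O_P(\sqrt\ell\,\varepsilon)$ and, for every $r<\infty$,*
$$\Delta=Z-GG^*w_0+\mathcal E,\qquad|\mathcal E|_r+\sup_{D(x)\ge\sqrt J}|\mathcal E(x)|=o_P(\varepsilon). \tag{3.6}$$
*If $\|w_0\|_\infty\lesssim\beta$, then also*
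$$\Delta(0)=Z_0-Rw_0(0)+o_P(\sqrt\ell\,\varepsilon). \tag{3.7}$$

*Proof.* Inserting $w=\Delta+w_0-b$ in the definition of $Z_x$ gives
$$\Delta(x)=Z_x-Rw_0(x)+b\,R1(x)+\int_0^Jh_x\big(\Delta-\tilde\rho'(\Delta)p_0/q\big). \tag{3.8}$$
By (3.4), the choice of $q$, and (2.8) with $t=\sqrt J$, the integral is at most a multiple of
$$\big(\ell^{-1}+\ell J^{-(\alpha\wedge1)/2}+\ell^2J^{-1/4}\big)\|\Delta\|_\infty\lesssim\|\Delta\|_\infty/\ell.$$

To bound $b$, let $e=R1$, computed with $q=1$ throughout, and put $V=\int_0^Je$. Since $K$ has norm at most $N$ on $L_2$, we have $V\ge J/(1+N)$. Apply Lemma 3.3 with $d\nu=e\,dx$ and $\gamma=-1$. Then $h=1-e$ and $\sigma^2=V$, and the definition of $Y$ can be rewritten as
$$bV=\int_0^Je\,\big(\Delta-\tilde\rho'(\Delta)p_0\big)+\int_0^Je\,w_0-Y,\qquad Y=O_P\big(\sqrt{V/m}\big).$$
Lemma 2.5(d) gives $\|e\|_1/V\lesssim\theta\sqrt N$, where $\theta=N^{-1/2}+\ell J^{-1/2}$. The Cauchy–Schwarz inequality for the positive operator $R$ and Lemma 2.5(c) give $|\int ew_0|\lesssim\varepsilon\sqrt{JV}$. Finally, $Y/V=O_P(\sqrt{N/n})=o_P(\sqrt N\varepsilon)$. Therefore
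$$|b|/\sqrt N\lesssim\theta\|\Delta\|_\infty+\min\big(\varepsilon,\theta\|w_0\|_\infty\big)+o_P(\varepsilon). \tag{3.9}$$

By Lemma 2.5, $\|R1\|_\infty\lesssim\sqrt{\ell/N}$ and $\|Rw_0\|_\infty\lesssim\sqrt\ell\,\varepsilon$. Taking uniform norms in (3.8) and using Lemma 3.4, we find
$$\|\Delta\|_\infty\le O_P(\sqrt\ell\,\varepsilon)+C(\theta\sqrt\ell+\ell^{-1})\|\Delta\|_\infty.$$
The last coefficient tends to zero, which proves the first assertion.

It follows that the integral in (3.8) is $o_P(\varepsilon)$ uniformly in $x$, and that $b=O_P(\sqrt N\varepsilon)$. Lemma 2.5(a) and (d) now give
$$|\mathcal E(x)|\le o_P(\varepsilon)+O_P(\varepsilon)\min\big(\sqrt\ell,\ell^{3/2}D(x)^{-1/2}\big),$$
uniformly in $x$. This implies (3.6). If $\|w_0\|_\infty\lesssim\beta$, then (3.9) gives $b=o_P(\sqrt N\varepsilon)$, and (3.7) follows. □

We next remove the truncation. A Gaussian measure is log-concave, and this property is preserved by taking products with Lebesgue measure and by multiplying by log-concave densities. Borell's lemma [3] states the following. If a log-concave probability measure gives mass at least $2/3$ to a convex set that is symmetric about a point, then the dilation of the set about that point by a factor $t\ge1$ has mass at least $1-2^{-t/2}$.

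**Lemma 3.6.** *The total variation distance between $\pi$ and $\tilde\pi$ tends to zero in probability.*

*Proof.* Let $A=\{\|\Delta\|_\infty\le\ell\varepsilon\}$ and $A'=\{\|\Delta\|_\infty\le\ell^{-2}\}$. These sets are convex and symmetric about $(w_0,0)$, and $A'$ is the dilation of $A$ by a factor tending to infinity. The measures $\pi$ and $\tilde\pi$ have the same conditional law given $A'$. By Lemma 3.5, $\tilde\pi(A)\to1$ in probability. It thus suffices to show that $\pi(A')\ge1-o(1)$ for all data with $\tilde\pi(A)\ge0.9$. For such data $\pi(A\mid A')\ge0.9$.

Suppose that $\pi(A)<2/3$, and consider the log-concave probability measures
$$d\pi_t\propto\exp\big(-t(\|\Delta\|_\infty-\ell^{-2})_+\big)\,d\pi,\qquad t\ge0.$$
The mass $\pi_t(A)$ is continuous in $t$ and runs from $\pi(A)$ to $\pi(A\mid A')$, so it equals $2/3$ for some $t$. Borell's lemma gives $\pi_t(A')\ge1-o(1)$ for this $t$. Then $\pi(A\mid A')=\pi_t(A\mid A')\le2/3+o(1)$, a contradiction. Hence $\pi(A)\ge2/3$, and Borell's lemma applied to $\pi$ finishes the proof. □

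*Proof of the upper bounds in Theorem 3.1.* By Lemma 3.6 we may work under $\tilde\pi$. On the event $\|\Delta\|_\infty\le1$, whose probability tends to one,
$$\log p_w-w_0=\Delta-b',\qquad|p_w-p_0|\asymp|\Delta-b'|, \tag{3.10}$$
where the constant $b'=\log(J^{-1}\int_0^Je^\Delta p_0)$ satisfies $|b'|\lesssim|\Delta|_1$. On this event the Hellinger and $L_2$-distances are comparable.

Part (ii) follows from the first assertion of Lemma 3.5. Parts (i) and (iii), with a constant in place of $M_n$, follow from (3.6), Lemma 3.4, and Lemma 2.5(b) applied on each block. □

### 3.3. Lower bounds

We first show that the posterior is spread out, whatever the data. For this we return to the interval $[0,1]$, and let $\mathbb H$ be the RKHS of $(W_{t/c}:t\in[0,1])$ for an arbitrary $c>0$. The spectral description of $\mathbb H$ [14, Lemma 2.1] shows that a function $f\in L_2(\mathbb R)$ with spectrum in $[-\omega,\omega]$ satisfies
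$$\|f\|_{\mathbb H}^2\le\frac{e^{\psi(c\omega)}}{2\pi\mu_0c}\,\|f\|_{L_2(\mathbb R)}^2. \tag{3.11}$$
For $\omega=J$ the factor on the right equals $n$.

**Lemma 3.7.** *Let $A$ be a Borel set of paths, and let $f_1,\dots,f_d\in\mathbb H$ be bounded in absolute value by 1. Suppose that the $2d$ sets $A\pm f_i$ are disjoint, and that $\frac12\|f_i\|_{\mathbb H}^2+n\int f_i^2p_w\le S$ for all $i$ and all $w\in A$. Then the posterior probability of $A$ is at most $e^S/(2d)$.*

*Proof.* Let $\Psi$ be the negative log-likelihood. Using $e^y\le1+y+y^2$ for $|y|\le1$, we find
$$\Psi(w+f_i)+\Psi(w-f_i)-2\Psi(w)=n\log\Big(\int e^{f_i}p_w\int e^{-f_i}p_w\Big)\le2n\int f_i^2p_w.$$
Use the Cameron–Martin formula to write the posterior probabilities of $A+f_i$ and $A-f_i$ as integrals over $A$ with respect to the posterior. The geometric mean of the two integrands is at least $e^{-S}$. Hence the two probabilities add up to at least $2e^{-S}$ times that of $A$. Summing over $i$ gives the result. □

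*Proof of the lower bounds in Theorem 3.1.* We treat the two terms of each rate separately. The letters $\gamma,\gamma'$ denote sufficiently small positive constants. For (i) it is enough to consider the $L_1$-norm. Fix a real, even Schwartz function $\phi$ with $\phi(0)=1$ and with $\hat\phi\ge0$ supported in $[-1,1]$. Then $|\phi|\le1$, and $\phi\ge1/2$ on $[-1,1]$.

*The second term in (ii) and (iii).* For $0<\delta\le1$ and $\omega\to\infty$, let $f_i(t)=\delta\phi(\omega(t-t_i))$, for $d\asymp\sqrt\omega$ points $t_i$ at mutual distance at least $\omega^{-1/2}$ in the middle half of $I$. Let
$$A=\{w:\sup_I|p_w-p_0|\le\gamma\delta\}.$$
The difference of two elements of $A$ has oscillation at most $\delta/4$ on $I$. The difference of two distinct functions among the $\pm f_i$ has oscillation at least $\delta/2$ on $I$. So the sets $A\pm f_i$ are disjoint. For $w\in A$ the density $p_w$ is bounded on $I$, and $f_i^2\lesssim\delta^2/\omega$ off $I$. Thus $\int f_i^2p_w\lesssim\delta^2/\omega$. By Lemma 3.7 and (3.11), the posterior probability of $A$ is at most a multiple of
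$$\omega^{-1/2}\exp\Big(C\delta^2\big(n+c^{-1}e^{\psi(c\omega)}\big)/\omega\Big). \tag{3.12}$$
This tends to zero for $\omega=J$ and $\delta=\gamma'\sqrt{\ell/m}$, since $\log J\gtrsim\ell$.

*The second term in (i).* For a large constant $T$ and $d=\lfloor J/T\rfloor-1$, consider
$$f_\sigma(t)=\delta\sum_{i=1}^d\sigma_i\phi(Jt-iT).$$
By the Varshamov–Gilbert lemma [13, Lemma 2.9] there are at least $2^{d/8}$ vectors $\sigma\in\{0,1\}^d$ at Hamming distance at least $d/8$ from each other and from zero. The difference of two distinct functions among the corresponding $\pm f_\sigma$ has at least $d/8$ nonzero integer coefficients. For each such index $i$ it has modulus at least $\delta/4$ where $|Jt-iT|\le1$, and at most $\delta/8$ where $|Jt-(i+\frac12)T|\le1$. Its $L_1$-distance to the constants is therefore at least a multiple of $\delta$.

Consequently Lemma 3.7 applies to
$$A=\{w:\|p_w-p_0\|_1\le\gamma\delta,\ \|\log p_w-w_0\|_\infty\le1\},$$
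with $S\lesssim n\delta^2$. For $\delta=\gamma'm^{-1/2}$ the posterior probability of $A$ tends to zero. The second restriction in $A$ can be dropped, by the upper bound in (ii). This completes the proof of the last assertion of the theorem.

*The first terms.* By passing to subsequences we may assume that the ratio of the first term of the rate to the second tends to infinity, since otherwise the preceding bounds suffice. In each case this implies $\varepsilon\sim\beta$.

We work on $[0,J]$ again. Take $w_0$ equal to $f$ minus a normalizing constant, where $f$ and its first $\lceil\alpha\rceil+1$ derivatives are $O(\gamma\beta)$ on $\mathbb R$. Then $p_0\in\mathcal P$ and $q=1$. The images of the normalizing constant under $R$ and $GG^*$ are $o(\beta)$, and $b'=O_P(\beta)$ in (3.10).

For (i) take $f(x)=\gamma\beta\cos2x$. Then $GG^*f=f/a(2)$, and $a(2)\to1$. By (3.6) and Lemma 3.4, $|\Delta+f|_1=o_P(\beta)$. The distance of $f$ to the constants is of order $\beta$, so (3.10) gives the claim.

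For (ii), let $\zeta$ be a real, even function whose Fourier transform is smooth, nonzero, and supported in $\{8\le|\lambda|\le32\}$. Then $\|G\zeta\|_2\asymp1$ by (2.2), whereas $\|G\zeta\|_\infty\lesssim\ell^{-1/2}$ by Lemma 2.1(c) and partial integration. Hence
$$\|G\zeta\|_1\ge\|G\zeta\|_2^2/\|G\zeta\|_\infty\gtrsim\sqrt\ell.$$
Take $f=\gamma\beta\,\zeta*\operatorname{sign}(G\zeta)$, so that $G^*f(0)=\gamma\beta\|G\zeta\|_1$. Because $G=\delta_0-k$ with $k$ carried by $(0,\infty)$, we have $G(\mathrm{Id}-P_-)G^*f(0)=G^*f(0)$. Lemma 2.3 and (2.7) then give
$$Rf(0)=G^*f(0)+O(\ell^2J^{-1/2}\beta)\gtrsim\sqrt\ell\,\beta.$$
The claim follows from (3.7), Lemma 3.4 and (3.10).

For (iii), note that $\|\hat s-1_{[-1,1]}\|_1\lesssim1/\ell$ by (2.2). Thus $s(t)=\sin t/(\pi t)+O(1/\ell)$, uniformly in $t$. Let $\zeta$ be an odd function with uniformly bounded derivatives, with values in $[0,1]$ on $[0,\infty)$, equal to 1 on $[2,\ell]$, and vanishing on $[2\ell,\infty)$. Let $x_0/J$ be the midpoint of $I$, and take $f(x_0+t)=\gamma\beta\,\zeta(t)\sin t$. Then
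$$-GG^*f(x_0)=\gamma\beta\Big(\frac2\pi\int_2^\ell\frac{\sin^2t}t\,dt+O(1)\Big)\gtrsim\beta\log\ell.$$
The claim follows from (3.6), Lemma 3.4 and (3.10). □

*Proof of Theorem 3.2.* The statements on particular scalings are special cases of Theorem 3.1. For the last assertion, fix $\eta\in(0,1/2)$ with $\max(\eta/2,2\alpha\eta)<\alpha/(1+2\alpha)$. By passing to subsequences we may distinguish three cases.

If $n^{-1+\eta}\le c_n\le n^{-\eta}$, use Theorem 3.1 and minimize its rates over $J_n$. In the other two cases we show that the uniform rate on $I$ is slower than (3.3) by a power of $n$.

If $c_n<n^{-1+\eta}$, then (3.12) tends to zero for $\omega=1/c_n$ and $\delta=n^{-\eta/2}$.

If $c_n>n^{-\eta}$, put $\omega=n^{2\eta}$, and let $w_0(t)$ be $\gamma\omega^{-\alpha}\cos\omega t$ minus a normalizing constant. Let $\zeta\ge0$ be a nonzero smooth function supported in the interior of $I$, and put $f(t)=\omega^{-1}(\zeta(t)\sin\omega t)'$. Then $\int f=0$ and $\int fw_0\gtrsim\omega^{-\alpha}$. Consequently $\int fw\gtrsim\omega^{-\alpha}$ on the set
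$$A=\{w:\sup_I|p_w-p_0|\le\gamma'\omega^{-\alpha}\}.$$
The prior variance of $\int fw$ is $\mu_0\int|\hat f(\lambda/c_n)|^2e^{-\psi(\lambda)}d\lambda$. It decreases faster than any power of $n$, because $\hat f$ does so on $[-\omega/2,\omega/2]$, $\hat f$ is bounded, and $c_n\omega\ge n^\eta$. Hence $\Pi(A)\le e^{-n^3}$.

On the other hand, the prior mean of $\|w\|_\infty$ is $O(1+1/c_n)$, so $\Pi(\|w\|_\infty\le n)\ge1/2$. This gives
$$\int\prod_{i=1}^n\frac{p_w}{p_0}(X_i)\,d\Pi(w)\ge\tfrac12e^{-2n^2-Bn}.$$
By Fubini's theorem the expected posterior probability of $A$ is at most $2e^{2n^2+Bn}\Pi(A)$, which tends to zero. □
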